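\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\def\CA{{\mathcal A}} \def\CC{{\mathcal C}} \def\CD{{\mathcal D}}
\def\CE{{\mathcal E}} \def\CF{{\mathcal F}} \def\CG{{\mathcal G}}
\def\CH{{\mathcal H}} \def\CI{{\mathcal I}} \def\CJ{{\mathcal J}}
\def\CK{{\mathcal K}} \def\CL{{\mathcal L}} \def\CM{{\mathcal M}}
\def\CO{{\mathcal O}} \def\CT{{\mathcal T}} \def\CU{{\mathcal U}}
\def\CV{{\mathcal V}} \def\CW{{\mathcal W}}
\def\fa{{\mathfrak a}} \def\fb{{\mathfrak b}} \def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}} \def\fq{{\mathfrak q}}
\def\bP{{\mathbb P}}
\def\hO{\widehat{O}} \def\hX{\widehat{X}}
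\def\kos{/\!\!/}
\def\lot{\otimes^{\mathbf L}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HHH}{H}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Homul}{\underline{Hom}}
\DeclareMathOperator{\Endul}{\underline{End}}
\DeclareMathOperator{\Stmod}{\mathbf{StMod}}

\title[Finite generation and local supports]
{Compact restrictions, finite generation and local supports along a subvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group scheme over a field $k$ of characteristic $p>0$,
and let $V$ be any closed subvariety of $\Proj \HHH^*(G,k)$. For a
$kG$-module $M$ with variety in $V$, we show that the $k$-dual $M^*$ has
compact restriction along every $\pi$-point in $V$ if and only if the stable
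cohomology of $M$ is, locally on $V$, finitely generated over the endomorphism
ring of the idempotent module of $V$. This extends to all closed subvarieties
theorems of Carlson and of Benson, Iyengar, Krause and Pevtsova for a single
point. In particular, a module is the direct sum of a finite dimensional module
and a projective module exactly when its dual has that form along every
$\pi$-point. We also prove that local supports classify the thick tensor ideals
of the modules that satisfy these conditions, in terms of the formal completion
along $V$. The corresponding classification at a point, previously known for
finite groups, is obtained for all finite group schemes.
\end{abstract}

\maketitle

\section{Introduction and notation}

Let $G$ be a finite group scheme over a field $k$ of characteristic $p>0$,
and let $kG$ be its group algebra. A closed subvariety $V$ of
$V_G(k)=\Proj\HHH^*(G,k)$ determines an idempotent module $\CE_V$ \cite{R}.
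It is the unit object of the subcategory $\CT_V$ of $\Stmod(kG)$ formed by
the modules with variety in $V$. Although $\CE_V$ is usually infinite
dimensional, its restriction along any $\pi$-point is compact. Carlson \cite{C}
defined the locus of compactness $\CU_G(M)$ of a module $M$ as the set of points
at which $M$ has this property. His main theorem concerns
$kG=k[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$ and a rational point $V$. It says
that if $M\in\CT_V$ and $V\subseteq\CU_G(M)$, then $\Homul(\CE_V,M)$ is
finitely generated over $\Endul(\CE_V)$. The annihilator of this module gives
$M$ a local support.

Much more is now known when $V$ is a single point, closed or not. Benson,
Iyengar, Krause and Pevtsova \cite{BIKP3} proved the theorem and its converse
for finite group schemes. For finite groups they showed that the modules in
question are the dualizable objects of $\CT_V$, and that they are built from
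the modules $\CE_V\otimes N$ with $N$ finite dimensional. Maillard and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{MS} have results of this kind for general
tensor triangulated categories that are noetherian over a ring. See also
\cite{BS} for commutative rings. For finite groups, it is proved in
\cite{BIKP4} that local supports at a point classify the thick tensor ideals
of dualizable objects. That proof uses Quillen stratification by elementary
abelian subgroups.

In this paper we treat every closed subvariety $V$ and every finite group
scheme. Once $V$ has positive dimension, the condition $V\subseteq\CU_G(M)$
no longer implies that $M$ is dualizable. The right hypothesis turns out to be
$V\subseteq\CU_G(M^*)$, where $M^*=\Hom_k(M,k)$. For a closed point the two
conditions agree. Our main theorem, Theorem~\ref{thm:main}, says that
$V\subseteq\CU_G(M^*)$ if and only if $M$ is dualizable in $\CT_V$, and if and
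only if finite generation holds on the affine pieces of $V$. For $V=V_G(k)$
this is a test for finite dimensionality: $M$ is compact if and only if $M^*$
is compact along every $\pi$-point. The new step is Theorem~\ref{thm:dual}.

We then determine what the local supports measure. At any point, they put the
thick tensor ideals of dualizable objects in bijection with the specialization
closed subsets of the spectrum of the completed local ring of $V_G(k)$
(Theorem~\ref{thm:affine}). This extends \cite{BIKP4} to finite group schemes.
For a closed subvariety, the classification is by closed subvarieties of the
formal completion of $V_G(k)$ along $V$ (Theorem~\ref{thm:global}). The method
is to give a module a strict action of a regular ring, by means of a generic
family of $L_\zeta$ modules, and then to argue fiber by fiber, in the manner of
\cite{BBIKP}. A final example shows that the passage to affine pieces cannot be
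avoided, and that along a line there are dualizable modules that are not built
from the modules $\CE_V\otimes N$.

Propositions~\ref{prop:point} and~\ref{prop:affine}, and the description of
endomorphism rings as completions, are essentially known
\cite{BG,BIKP3,MS}. We prove them in the form in which they are needed.

\section{Background}

Let $R$ be $\HHH^*(G,k)$ if $p=2$, and its even part otherwise. Let
$X=V_G(k)=\Proj R$. Elements, ideals and localizations of graded rings are
homogeneous. By \cite{FS}, $R$ is a finitely generated algebra, and
$\Ext^*_{kG}(N,N')$ is a finitely generated $R$-module if $N$ and $N'$ are
finite dimensional. We work in $\CT=\Stmod(kG)$ and write
$\Homul^i(M,M')=\Homul_{kG}(M,\Omega^{-i}M')$. A module is compact if it is
isomorphic in $\CT$ to a finite dimensional one. Unadorned tensor products
are over $k$.

Set $C=kG/\Rad(kG)$ and $h^i(M)=\Homul^i(C,M)$. The thick subcategory
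$\thick(C)$ generated by $C$ consists of the compact modules. Every module is
stably isomorphic to one with no nonzero projective summand, and for such a
module $h^0(M)$ is the socle. Because a module embeds in the injective hull of
its socle,
\begin{equation}\label{eq:socle}
M=0\iff h^0(M)=0,\qquad M\text{ is compact}\iff\dim_k h^0(M)<\infty .
\end{equation}
Tate duality (see \cite{BIKP2}) gives, for all $M$, isomorphisms
\begin{equation}\label{eq:tate}
\Homul^i(C',M^*)\cong h^{-i}(M)^*
\end{equation}
under which the action of $R$ on the left is the transpose of its action on
$h^*(M)$. Here $C'$ is the finite dimensional module $(\Omega\nu C)^*$, with
$\nu$ the Nakayama functor.

A $\pi$-point is a flat map $\alpha:K[t]/(t^p)\to KG$, for an extension $K$ of
$k$, that factors through the group algebra of a unipotent abelian subgroup
scheme of $G_K$. We use the following results of \cite{FP,BIKP1}. The
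equivalence classes of $\pi$-points are the points of $X$. Whether
$\alpha^*(K\otimes M)$ is projective depends only on the class of $\alpha$, and
the variety $\CV_G(M)$ is the set of classes for which it is not. It is empty
only if $M=0$, and $\CV_G(M\otimes M')=\CV_G(M)\cap\CV_G(M')$. For compact $N$
it is the closed set defined by the annihilator of $\Ext^*_{kG}(N,N)$. Finally,
if $N$ and $N'$ are compact and $\CV_G(N)\subseteq\CV_G(N')$, then
$N\in\thick(C\otimes N')$. We call this the thick ideal theorem. For finite
groups it is due to \cite{BCR}.

For $s\in R$, let $M\kos s$ be the cone of the action of $s$ on $M$. The
variety of $k\kos s$ is the zero set of $s$. Taking tensor products, we see
that every closed set $Z$ is the variety of a compact module. Let $\CM_Z$ be
the category of compact modules with variety in $Z$, and let
$\CE_Z\to k\to\CF_Z$ be its triangle of idempotent modules \cite{R}. Their
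varieties are $Z$ and $X\setminus Z$, and there are no nonzero maps from
$\CE_Z\otimes M$ to $\CF_Z\otimes M'$.

A multiplicative set $\Sigma\subseteq R$ defines a localization
$M\to M_\Sigma=k_\Sigma\otimes M$, with
$\Homul^*(N,M_\Sigma)=\Sigma^{-1}\Homul^*(N,M)$ for compact $N$. We write $M_f$
and $M_\fp$ in the usual special cases. The compact objects in the category of
$\Sigma$-local modules form $\thick(C_\Sigma)$. If $Z$ is the zero set of
$s_1,\dots,s_m$, then $\CE_Z$ is the tensor product of the fibers of the maps
$k\to k_{s_j}$. Hence
\begin{equation}\label{eq:mv}
\CF_Z\in\thick(k_g\mid g\text{ is a nonempty product of the }s_j).
\end{equation}
Note that $\CF_Z=k$ if $Z$ is empty.

To treat points and closed sets together, we consider subsets of the form
\[
V=\{\fq\in Z\mid \fq\cap\Sigma=\emptyset\},
\]
where $Z$ is the zero set of an ideal $I$ generated in positive degrees. Closed
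sets are the case $\Sigma=\{1\}$. We say that $V$ is \emph{affine} if $\Sigma$
contains an element of positive degree. Any single point $\fp$ is affine, with
$I=\fp$ and $\Sigma=R\setminus\fp$. So is the part $V_f$ of a closed set $V$ on
which an element $f$ of positive degree does not vanish.

The category $\CT_V$ of modules with variety in $V$ is tensor triangulated. Its
unit is $\CE_V=\CE_Z\otimes k_\Sigma$, and its function object is
$\CE_V\otimes\Hom_k(-,-)$. An object $M$ is \emph{dualizable} if the natural map
\begin{equation}\label{eq:dualizable}
\CE_V\otimes\Hom_k(M,\CE_V)\otimes Y\longrightarrow\CE_V\otimes\Hom_k(M,Y)
\end{equation}
is an isomorphism for all $Y\in\CT_V$. The dualizable objects form a thick
subcategory $\CD_V$ that is closed under tensor products and duals. They are
preserved by tensor functors, so $\CD_V$ contains $\CE_V\otimes N$ for every
compact $N$.

\begin{lemma}\label{lem:dualizable}
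Let $\kappa$ be a compact module with variety $Z$. A module $M\in\CT_V$ is
dualizable if and only if $\kappa\otimes M\in\thick(C_\Sigma)$.
\end{lemma}

\begin{proof}
If $M$ has a dual $M^\vee$ in $\CT_V$, then for $\Sigma$-local $Y$,
\[
\Homul(\kappa\otimes M,Y)\cong\Homul(\kappa_\Sigma\otimes M,\CE_V\otimes Y)
\cong\Homul(\kappa,M^\vee\otimes Y).
\]
This commutes with direct sums in $Y$, so $\kappa\otimes M\in\thick(C_\Sigma)$.
Conversely, the latter condition makes $\kappa\otimes M$ dualizable in $\CT_V$.
Then the cone of \eqref{eq:dualizable} is annihilated by tensoring with
$\kappa^*$. Its variety lies in $Z$, so it is zero.
\end{proof}

Call a module $Y$ \emph{complete} if $\Homul^*(W,Y)=0$ whenever
$\CE_V\otimes W=0$. Complete modules are $\Sigma$-local and form a thick
subcategory. The functors $\CE_V\otimes-$ and $\Lambda=\Hom_k(\CE_V,-)$ are
inverse equivalences between this subcategory and $\CT_V$
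\cite[Theorem 3.3.5]{HPS}. The maps $\CE_V\to k_\Sigma\leftarrow k$ become
isomorphisms on tensoring with $\CE_V$. So for $Y$ complete and $W$ arbitrary,
they induce isomorphisms
\begin{equation}\label{eq:complete}
\Lambda Y\xleftarrow{\sim}\Hom_k(k_\Sigma,Y)\xrightarrow{\sim}Y,\qquad
\Homul(W,Y)\cong\Homul(\CE_V\otimes W,\CE_V\otimes Y).
\end{equation}

The last item is a form of Kelly's ghost lemma \cite{K}. Compare
\cite[Section 2]{MS}.

\begin{lemma}\label{lem:ghost}
Let $\CA$ be a triangulated subcategory of $\CT$ and let $P\in\CA$. Suppose that
each object of $\CA$ receives a map, surjective on $h^*$, from a finite direct
sum of shifts of $P$. Then $\CA\subseteq\thick(P)$.
\end{lemma}

\begin{proof}
Let $Y\in\CA$ and let $\ell$ be the Loewy length of $kG$. Taking cones
repeatedly, we get maps $Y=Y_0\to Y_1\to\dots\to Y_\ell$ that vanish on $h^*$
and have fibers in $\thick(P)$. Suppose that $Y\to Y_j$ factors through
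$Y/\Rad^{\ell-j}Y$. The submodule $\Rad^{\ell-j-1}Y/\Rad^{\ell-j}Y$ is
semisimple, so its map to $Y_{j+1}$ is zero. Hence $Y\to Y_{j+1}$ factors
through $Y/\Rad^{\ell-j-1}Y$. By induction $Y\to Y_\ell$ is zero. Thus $Y$ is a
summand of the fiber of this map, which is in $\thick(P)$.
\end{proof}

\section{The locus of compactness of a dual}

Following \cite{C}, let $\CU_G(M)$ be the set of points $\fp\in X$ such that
$\alpha^*(K\otimes M)$ is compact for every $\pi$-point $\alpha$ representing
$\fp$. In this section we show that $\CU_G(M^*)$ detects the compactness of
$M$. For each point $\fp$, let $\kappa_\fp$ be any compact module whose variety
is the closure of $\fp$. It is annihilated by a power of $\fp$.

We begin with the criterion at a single point, which is due to \cite{BIKP3}.

\begin{prop}\label{prop:point}
Let $\alpha:K[t]/(t^p)\to KG$ represent $\fp$. For any $kG$-module $M$ the
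following are equivalent.
\begin{enumerate}
\item The module $\alpha^*(K\otimes M)$ is compact.
\item The $R_\fp$-module $H=h^*(\kappa_\fp\otimes M)_\fp$ has finite length.
\item The module $(\kappa_\fp\otimes M)_\fp$ is in $\thick(C_\fp)$.
\end{enumerate}
\end{prop}

\begin{proof}
As a $\pi$-point of $G_K$, $\alpha$ defines a closed point $\fm$ of
$\Proj(K\otimes R)$ lying over $\fp$. Let $P$ be the $K$-dual of
$KG\otimes_{K[t]/(t^p)}K$. For $KG$-modules $Q$ and $W$, with $Q$ finite
dimensional,
\[
\Homul_{KG}(Q,P\otimes_K W)\cong\Homul_{K[t]/(t^p)}(K,\alpha^*\Hom_K(Q,W)).
\]
Since $\alpha$ factors through a unipotent subgroup scheme,
$\alpha^*\Hom_K(Q,W)$ has a finite filtration by copies of $\alpha^*W$. By
\eqref{eq:socle}, $P\otimes_KW$ is compact, or zero, exactly when $\alpha^*W$
is. The statement on vanishing shows that the variety of $P$ is $\{\fm\}$. The
thick ideal theorem now gives the following, for any compact $Q$ with variety
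$\{\fm\}$:
\begin{equation}\label{eq:test}
\alpha^*W\text{ is compact}\iff Q\otimes_KW\text{ is compact}.
\end{equation}

Assume (1). Let $B=(K\otimes R)_\fm$, which is flat over $R_\fp$. The ring
$B/\fp B$ is Cohen--Macaulay, because $R/\fp$ is generically so and the property
is preserved by field extension. Choose $y_1,\dots,y_e\in\fm$ forming a system
of parameters for $B/\fp B$. It is a regular sequence. Write
$F(W)=\Homul^*_{KG}(K\otimes C,W)_\fm$ and $W_0=K\otimes\kappa_\fp\otimes M$.
Then $F(W_0)=B\otimes_{R_\fp}H$ has a finite filtration by free
$B/\fp B$-modules, whose ranks add up to the length of $H$. Hence for
$W_1=W_0\kos y_1\cdots\kos y_e$, the module $F(W_1)$ is a shift of
$F(W_0)/(y_1,\dots,y_e)$. It is annihilated by a power of $\fm$, and it has
finite length only if $H$ does.

Form $W_2$ from $W_1$ by taking successive cones on generators of $\fm$. By
\eqref{eq:test}, $W_2$ is compact, so $F(W_2)$ has finite length. A module has
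finite length if it has a nilpotent endomorphism whose cokernel has finite
length. Removing the cones one at a time, we find that $F(W_1)$ has finite
length. This proves (2).

For (2)$\Rightarrow$(3), apply Lemma~\ref{lem:ghost} to $C_\fp$ and the category
of $\fp$-local modules $Y$ with $h^*(Y)$ finitely generated over $R_\fp$.

Assume (3). The functor $\alpha^*(K\otimes-)$ inverts every map $Y\to Y_\fp$,
since $\fp$ is not in the variety of the cone. So $\alpha^*W_0$ is compact, and
hence so is $(P\otimes\kappa_\fp)\otimes_K(K\otimes M)$. The variety of
$P\otimes\kappa_\fp$ is $\{\fm\}$, and (1) follows from \eqref{eq:test}.
\end{proof}

With Lemma~\ref{lem:dualizable}, this shows that for a single point $V$, the
category $\CD_V$ consists of the modules $M\in\CT_V$ with $V\subseteq\CU_G(M)$.

To go beyond a point, we need some linear algebra, in the spirit of Amitsur's
lemma on locally linearly dependent operators \cite{A}.

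\begin{lemma}\label{lem:functional}
Let $E$ be a vector space. For each $d\geq0$, let $W_d$ be a finite dimensional
space of linear maps $Q_d\to E$ whose nonzero elements all have infinite rank.
Then there is $u\in E^*$ such that $uw\neq0$ for every $d$ and every nonzero
$w\in W_d$.
\end{lemma}

\begin{proof}
We define $u$ on an increasing sequence of finite dimensional subspaces,
treating $W_0,W_1,\dots$ in turn. Suppose that $u$ is defined on $E_0$, and that
$F\subseteq Q_d$ is a finite set, initially empty, with $W_dF\subseteq E_0$. Let
$W'$ be the subspace of all $w\in W_d$ such that $uw$ vanishes on $F$. If
$0\neq w\in W'$, choose $q\in Q_d$ with $w(q)\notin E_0$. Extend $u$ to
$E_0+W_dq$ so that $uw(q)=1$, and adjoin $q$ to $F$. This lowers the dimension
of $W'$. After finitely many steps $W'=0$, and we go on to $d+1$. At the end,
extend $u$ to $E$ in any way.
\end{proof}

\begin{thm}\label{thm:dual}
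Let $V$ be a closed subvariety of $V_G(k)$ and let $M$ be any $kG$-module. Then
$V\subseteq\CU_G(M^*)$ if and only if $N\otimes M$ is compact for every
$N\in\CM_V$. In particular, $M$ is compact if and only if $\CU_G(M^*)=V_G(k)$.
\end{thm}

\begin{proof}
If the second condition holds and $\fp\in V$, then
$\kappa_\fp\otimes M^*\cong(\kappa_\fp^*\otimes M)^*$ is compact. So
$\fp\in\CU_G(M^*)$ by Proposition~\ref{prop:point}.

Now assume that $V\subseteq\CU_G(M^*)$. The compact modules $N$ with
$N\otimes M$ compact form a thick tensor ideal $\CJ$. By the thick ideal
theorem, $\CJ$ contains $N$ if it contains $\kappa_\fq$ for each generic point
$\fq$ of $\CV_G(N)$. Suppose that $\CM_V\not\subseteq\CJ$, and choose a prime
$\fp\in V$ that is maximal subject to $\kappa_\fp\notin\CJ$.

Let $Y=\kappa_\fp\otimes M$. By \eqref{eq:socle}, $h^0(Y)$ is infinite
dimensional. If $s\in R^d$ is not in $\fp$, then $Y\kos s$ is compact, by the
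maximality of $\fp$. So the map
\[
s:h^{-d}(Y)\longrightarrow h^0(Y)
\]
has finite dimensional cokernel, and therefore has infinite rank.

Let $B\subseteq R$ be a graded polynomial subring that maps isomorphically onto
a Noether normalization of $R/\fp$. Fix $m\geq1$. Each nonzero $m$-tuple of
elements of degree $d$ in $B$ defines a map $h^{-d}(Y)\to h^0(Y)^m$ of infinite
rank. Lemma~\ref{lem:functional} gives $u_1,\dots,u_m\in h^0(Y)^*$ such that
$\sum_j u_js_j\neq0$ for every such tuple $(s_1,\dots,s_m)$, in every degree. By
\eqref{eq:tate}, these are elements of degree zero in
\[
H=\Homul^*(C',Y^*)=\Homul^*(C',\kappa_\fp^*\otimes M^*)
\]
that are linearly independent over $B$. Since $m$ is arbitrary, $F\otimes_BH$
has infinite rank over the graded field of fractions $F$ of $B$.

On the other hand, some power $\fp^e$ annihilates $H$. The ring
$F\otimes_BR/\fp^e$ is finite over $F$, and its quotient by the nilpotent ideal
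generated by $\fp$ is a graded field. So this ring is $(R/\fp^e)_\fp$, and
$F\otimes_BH=H_\fp$. Because $\fp\in\CU_G(M^*)$ and $C'\in\thick(C)$,
Proposition~\ref{prop:point} shows that $H_\fp$ has finite length. Thus it has
finite rank over $F$, which is a contradiction.
\end{proof}

\section{Endomorphism rings}\label{sec:endo}

In this section $V$ is affine, with data $Z$, $I$, $\Sigma$, and $\CE=\CE_V$.
We construct a model for $\Lambda\CE$ on which a regular ring acts by actual
homomorphisms. The endomorphism ring of $\CE$ can be read off from the model.

Recall that $\CT$ is the quotient of the bounded derived category of all
$kG$-modules by the bounded complexes of projective modules. So we may regard
bounded complexes as objects of $\CT$. For a commutative $k$-algebra $B$, let
$BG=B\otimes kG$. If $Y$ is a bounded complex of $BG$-modules and $N$ is
compact, then $\Homul^*(N,Y)$ is a module over $B\otimes R$. It is computed from
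a complete resolution of $N$ with finite dimensional terms. Hence for a flat
$B$-module $Q$,
\begin{equation}\label{eq:flat}
\Homul^*(N,Q\otimes_BY)\cong Q\otimes_B\Homul^*(N,Y).
\end{equation}

Choose $f\in\Sigma$ whose degree $n>0$ is even and so divisible that $R^n$
generates $\bigoplus_jR^{jn}$. Let $\zeta_0=f,\zeta_1,\dots,\zeta_r$ span $R^n$,
and represent these classes by maps $\Omega^nk\to k$. They define a closed
embedding $X\subseteq\bP^r$. The ring $S=k[x_1,\dots,x_r]$ maps onto $(R_f)^0$
by $x_i\mapsto\zeta_i/f$. Let $\theta_i=x_i\zeta_0-\zeta_i$, and let $\CL$ be
the tensor product over $S$ of the two-term complexes
\[
S\otimes\Omega^nk\xrightarrow{\ \theta_i\ }S,\qquad i=1,\dots,r,
\]
with $S$ in degree zero. There is an obvious map $k\to\CL$. For an $S$-algebra
$B$, set $\CL_B=B\otimes_S\CL$.

\begin{lemma}\label{lem:model}
Let $N$ be compact.
\begin{enumerate}
\item For any bounded complex $Y$ of $SG$-modules, $f$ acts invertibly on
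$\Homul^*(N,\CL\otimes_SY)$, and each $x_i-\zeta_i/f$ acts nilpotently.
\item The map $k\to\CL$ induces an isomorphism
$\Ext^*_{kG}(N,k)_f\cong\Homul^*(N,\CL)$, under which $x_i$ acts as $\zeta_i/f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$, the complex $\CL\otimes_SY$ is a cone of $\theta_i$, so
$\theta_i^2$ annihilates $\Homul^*(N,\CL\otimes_SY)$. Let
$W=\CL\otimes_SY\otimes(k\kos f)$. Then $f$ and all $\theta_i$, and hence all
$\zeta_i$, are nilpotent on $h^*(W)$. So $W_{\zeta_i}=0$ for all $i$, and $W=0$
by \eqref{eq:mv}. This proves (1).

Let $H=\Homul^*(N,k)_f$. It equals $\Ext^*_{kG}(N,k)_f$, as the two theories
agree in positive degrees. The elements $x_i-\zeta_i/f$ form a regular sequence
on $\Homul^*(N,S)_f=H[x_1,\dots,x_r]$, with quotient $H$. The long exact
sequences of the cones give $\Homul^*(N,\CL)_f\cong H$, and (2) follows
from (1).
\end{proof}

Let $O=(\Sigma^{-1}R)^0$ and $\fb=(\Sigma^{-1}I)^0$, and let $\hO$ be the
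$\fb$-adic completion of $O$. When $V$ is a point, $\hO$ is the completed local
ring of $X$ at that point. Let $S'$ be obtained from $S$ by inverting the
elements that become units in $O$. Once $f$ is inverted, inverting an element
$s$ of degree $e$ is the same as inverting $s^n/f^e$. Hence $S'\to O$ is
surjective, and $S'\otimes_SH_f=\Sigma^{-1}H$ for every graded $R$-module $H$.
Let $\fa\subseteq S'$ be the inverse image of $\fb$, and let $A$ be the
$\fa$-adic completion of $S'$. Then $A$ is a regular noetherian ring of finite
dimension, it is flat over $S$, and $\hO=A\otimes_{S'}O$ is a quotient of $A$.

\begin{prop}\label{prop:endo}
Let $N$ and $N'$ be compact.
\begin{enumerate}
\item The map $\CE\to\CE\otimes\CL_A$ is an isomorphism, and $N'\otimes\CL_A$
is complete.
\item The action of $A$ on $\CL_A$ induces an isomorphism of $O$-algebras
$\hO\cong\Endul(\CE)$. The module $\Homul^i(\CE\otimes N,\CE\otimes N')$ is the
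$\fb$-adic completion of the finitely generated $O$-module
$(\Sigma^{-1}\Ext^*_{kG}(N,N'))^i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y=N'\otimes\CL_A$. By Lemma~\ref{lem:model} and \eqref{eq:flat},
\begin{equation}\label{eq:cohom}
\Homul^*(N,Y)\cong A\otimes_{S'}\Sigma^{-1}\Ext^*_{kG}(N,N').
\end{equation}
So $Y$ is $\Sigma$-local. Since $\Sigma^{-1}R$ is finite over $O[f^{\pm1}]$,
each component of \eqref{eq:cohom} is finitely generated over $A$. If
$N\in\CM_Z$, then a power of $\fa$ annihilates
$\Sigma^{-1}\Ext^*_{kG}(N,k)$, and tensoring with $A$ does not change this
module. So the cone $W$ of $k\to\CL_A$ has $\Homul^*(N,W_\Sigma)=0$ for all
$N\in\CM_Z$. This means that $\CE\otimes W=0$.

Let $s\in I$ have degree $e$, and let $a\in\fa$ lift $s^n/f^e$. The module $C_s$
is the telescope of $s^n$ on $C$, and $f$ is invertible on $h^*(Y)$. So
$\Homul^*(C_s,Y)$ is computed by $\lim$ and $\lim^1$ of the towers given by
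multiplication by $a$ on the modules $h^i(Y)$. These modules are $\fa$-adically
complete, so both limits vanish. Thus $\Hom_k(k_s,Y)=0$, and
$\Hom_k(\CF_Z,Y)=0$ by \eqref{eq:mv}. If $\CE\otimes W'=0$, then
$W'_\Sigma\cong\CF_Z\otimes W'_\Sigma$, and therefore
$\Homul^*(W',Y)=\Homul^*(W'_\Sigma,Y)=0$. This proves (1).

By (1) and \eqref{eq:complete}, the left side of \eqref{eq:cohom} is
$\Homul^*(\CE\otimes N,\CE\otimes N')$. Likewise
$\Endul(\CE)\cong\Endul(\CL_A)\cong\Homul(k,\CL_A)=\hO$. Under these
identifications the ring homomorphisms from $A$ and from $O$ to $\Endul(\CL_A)$
are the natural maps to $\hO$. This proves (2).
\end{proof}

\section{Finite generation}

We first deal with an affine set. For a finite group and a point, the next
result is in \cite{BIKP3}. For the general setting see \cite{MS}.

\begin{prop}\label{prop:affine}
Suppose that $V$ is affine, and let $\CE=\CE_V$. For $M\in\CT_V$ the following
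are equivalent.
\begin{enumerate}
\item The module $M$ is dualizable.
\item For every compact $N$, the module $\Homul(\CE\otimes N,M)$ is finitely
generated over $\Endul(\CE)$.
\item The module $M$ is in $\thick(\CE\otimes C)$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (3) implies (1). The modules satisfying (2) form a thick subcategory,
and it contains $\CE\otimes C$ by Proposition~\ref{prop:endo}. If $M$ is in it,
then $h^*(\Lambda M)=\Homul^*(\CE\otimes C,M)$ is finitely generated over
$\hO[f^{\pm1}]$. A set of generators defines a map to $M$, from a finite sum of
shifts of $\CE\otimes C$, that is surjective on $h^*\Lambda$. So
Lemma~\ref{lem:ghost} applies to the image of this subcategory under $\Lambda$.
Tensoring with $\CE$, we see that (2) implies (3).

Assume (1). Let $s_1,\dots,s_m$ generate $I$, and let
$a_j=s_j^n/f^{\deg s_j}\in\fb$. By Lemma~\ref{lem:dualizable}, the module
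$M\kos a_1\cdots\kos a_m$ satisfies (3), and hence (2). So it suffices to show
that a module $Y\in\CT_V$ satisfies (2) if $Y\kos a$ does, where $a$ is one of
the $a_j$.

Let $H=\Homul(\CE\otimes N,Y)$. Then $H/aH$ is finitely generated, so
$H=H_0+aH$ for a finitely generated submodule $H_0$. Consider the towers given
by multiplication by $a$. We have $\lim H=0$, because the telescope of $a$ on
$\CE\otimes N$ is zero. Also $\lim^1H_0=0$, because $H_0$ is $\fb$-adically
complete. Hence $\lim H/H_0=0$. But $a$ is surjective on $H/H_0$, so $H=H_0$.
\end{proof}

Combining this with Theorem~\ref{thm:dual} gives the main theorem.

\begin{thm}\label{thm:main}
Let $G$ be a finite group scheme, $V$ a closed subvariety of $V_G(k)$, and $M$ a
$kG$-module with variety in $V$. The following are equivalent.
\begin{enumerate}
\item The restriction of $M^*$ along every $\pi$-point in $V$ is compact. That
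is, $V\subseteq\CU_G(M^*)$.
\item The module $N\otimes M$ is compact for every $N\in\CM_V$.
\item The module $M$ is dualizable in $\CT_V$.
\item For every $f\in R$ of positive degree and every compact $N$, the module
$\Homul(\CE_{V_f}\otimes N,M_f)$ is finitely generated over the noetherian ring
$\Endul(\CE_{V_f})$.
\end{enumerate}
In \textup{(4)} it is enough to let $f$ run through a finite set of elements
with no common zero in $V_G(k)$.
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:dual}. Conditions (2)
and (3) are equivalent by Lemma~\ref{lem:dualizable} and the thick ideal
theorem. Localization is a tensor functor $\CT_V\to\CT_{V_f}$, so (3) implies
(4) by Proposition~\ref{prop:affine}.

Suppose that (4) holds for elements $f_1,\dots,f_m$ with no common zero. Then
each $M_{f_j}$ is dualizable, and hence so is $M_g$ for every nonempty product
$g$ of the $f_j$. Let $\kappa$ be compact with variety $V$. By
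Lemma~\ref{lem:dualizable}, the functor $\Homul^*(\kappa\otimes M,Y\otimes-)$
commutes with direct sums when $Y=k_g$. The modules $Y$ with this property form
a thick subcategory, which contains $k$ by \eqref{eq:mv}. So $\kappa\otimes M$
is compact, and (3) holds.
\end{proof}

\begin{rem}
The dual in (1) can be dropped precisely when $V$ is finite. Indeed, for a
closed point $\fp$, Proposition~\ref{prop:point} and \eqref{eq:socle} show that
$\fp\in\CU_G(M)$ if and only if $\kappa_\fp\otimes M$ is compact. So for finite
$V$, condition (2) says that $V\subseteq\CU_G(M)$. In that case $V=V_f$ for a
suitable $f$, and (4) with $N=k$ gives the main theorem of \cite{C}.

If $V$ is infinite, let $v$ be a closed point on a component of positive
dimension, and let $M=\CE_{\{v\}}$. Every restriction of $M$ along a $\pi$-point
is stably $K$ or $0$, so $\CU_G(M)=V_G(k)$. Let $\kappa$ be compact with variety
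$V$. The cone of $\kappa\otimes M\to\kappa$ has variety $V\setminus\{v\}$, which
is not closed. So $\kappa\otimes M$ is not compact.
\end{rem}

\section{Local supports}

In this section we show that the local support of a dualizable module
determines the thick tensor ideal that it generates, and we find all of the
supports that occur. We write $\langle M\rangle$ for the thick tensor ideal of
$\CD_V$ generated by $M$. At first, assume that $V$ is affine, and keep the
notation of Section~\ref{sec:endo}.

\begin{defi}
The local support $\CW_V(M)$ of $M\in\CD_V$ is the support in $\Spec\hO$ of the
finitely generated module $\Homul(\CE\otimes C,M)$.
\end{defi}

For unipotent $G$ we have $C=k$, and this is the zero set of the annihilator
studied in \cite{C}. A composition series shows that $\CW_V(M)$ contains the
support of $\Homul(\CE\otimes N,M)$ for every compact $N$. Since
$M\in\thick(\CE\otimes C)$, it follows that $\CW_V(M)=\Supp\Endul(M)$. So
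$a\in\hO$ vanishes on $\CW_V(M)$ exactly when it is nilpotent on $M$. In
particular, $M\in\langle M'\rangle$ implies $\CW_V(M)\subseteq\CW_V(M')$. Also
$\CW_V(\CE)=\Spec\hO$, and by Nakayama's Lemma,
\begin{equation}\label{eq:cut}
\CW_V(M\kos a)=\{\fq\in\CW_V(M)\mid a\in\fq\}.
\end{equation}

For a commutative $k$-algebra $B$, let $\CT(B)$ be the Verdier quotient of the
bounded derived category of all $BG$-modules by the complexes that are zero in
$\CT$. The adjunction between $B\otimes-$ and restriction passes to the
quotients, so that
\begin{equation}\label{eq:adj}
\Hom_{\CT(B)}(B\otimes N,Y)\cong\Homul(N,Y).
\end{equation}
Let $\CC=\thick(C\otimes\CL_A)\subseteq\CT(A)$. It is contained in
$\thick(A\otimes C)$ and is closed under tensoring with compact $kG$-modules.
For $Y\in\CC$, the module $h^*(Y)$ is finitely generated over $A[f^{\pm1}]$, by
\eqref{eq:cohom}. Let $\Supp Y$ be its support in $\Spec A$. Define
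$\Phi:\CT(A)\to\CT_V$ by $\Phi(Y)=\CE\otimes Y$. By
Proposition~\ref{prop:endo}, $\Phi$ takes $\CC$ into $\CD_V$. We regard
$\Spec\hO$ as a closed subset of $\Spec A$.

\begin{lemma}\label{lem:lift}
Every $M\in\CD_V$ is isomorphic to $\Phi(Y)$ for some $Y\in\CC$. For every
$Y\in\CC$ we have $\CW_V(\Phi(Y))=\Supp Y$.
\end{lemma}

\begin{proof}
The formula $\Psi(M)=\Hom_k(\CE,M\otimes\CL_A)$, with $A$ acting through
$\CL_A$, defines an exact functor $\CT\to\CT(A)$. If $\CE\otimes W=0$, then the
$\Sigma$-local object $W\otimes\CL_A$ is isomorphic to
$\CF_Z\otimes W\otimes\CL_A$, and so $\Psi(W)=0$. Hence
$\Psi(\CE\otimes C)\cong\Psi(C)$. The first two maps in \eqref{eq:complete} are
$AG$-linear when $Y=C\otimes\CL_A$, so $\Psi(C)\cong C\otimes\CL_A$ in
$\CT(A)$. By Proposition~\ref{prop:affine}, $\Psi$ takes $\CD_V$ into $\CC$. For
$M\in\CT_V$ we have
$\Phi\Psi(M)=\CE\otimes\Lambda(M\otimes\CL_A)\cong M\otimes\CL_A\cong M$. This
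proves the first statement.

Any $Y\in\CC$ is complete, so $h^*(Y)\cong\Homul^*(\CE\otimes C,\Phi(Y))$. An
element $a\in A$ acts on $\Phi(Y)$ in two commuting ways, through $Y$ and
through $\Endul(\CE)$. The difference is a natural endomorphism of the exact
functor $\Phi$. It vanishes on $C\otimes\CL_A$, by Proposition~\ref{prop:endo}.
The objects on which it is nilpotent form a thick subcategory, so it is
nilpotent on every object of $\CC$. Thus the annihilators of $h^*(Y)$ for the
two actions have the same radical.
\end{proof}

Because $A$ has finite global dimension, \eqref{eq:flat} shows that $Q\lot_A-$
is defined on $\CT(A)$ for every $A$-module $Q$. If $Q$ is finitely generated,
then $Q\lot_AY\in\thick(Y)$. For a prime $\fq$ of $A$ with residue field $K$,
let $Y(\fq)=K\lot_AY$. This is an object of $\CT(K)$, and by restriction an
object of $\CT(A)$. In $\CT(A)$ it is obtained from $A_\fq\otimes_AY$ by taking
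cones on a regular system of parameters. So Nakayama's Lemma gives, for
$Y\in\CC$,
\begin{equation}\label{eq:fiber}
\fq\in\Supp Y\iff Y(\fq)\neq0 .
\end{equation}

\begin{lemma}\label{lem:build}
Assume that $kG/\Rad(kG)$ is a product of matrix algebras over $k$. If
$Y,Y'\in\CC$ and $\Supp Y\subseteq\Supp Y'$, then $Y$ is in
$\CJ=\thick(C\otimes Y')$.
\end{lemma}

\begin{proof}
Let $\fq$ be a prime of $A$ with residue field $K$. By hypothesis
$K\otimes C=KG/\Rad(KG)$, so \eqref{eq:socle} implies that
$\CT(K)=\Stmod(KG)$. The objects $Y(\fq)$ and $Y'(\fq)$ lie in
$\thick(C\otimes\CL_K)$, so they are compact. If $\lambda_i\in K$ is the image
of $x_i$, then the variety of $\CL_K$ is the zero set of the elements
$\lambda_i\zeta_0-\zeta_i$ in $X_K\subseteq\bP^r_K$. It has at most one point.
By \eqref{eq:fiber}, the variety of $Y(\fq)$ is therefore contained in that of
$Y'(\fq)$. The thick ideal theorem for $G_K$ gives
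\begin{equation}\label{eq:build}
Y(\fq)\in\thick(C\otimes Y'(\fq)).
\end{equation}
By restriction, the same holds in $\CT(A)$.

We claim that $(A/\fq)\lot_AY\in\CJ$ for all $\fq$. This suffices, because $A$
has a finite filtration with quotients of the form $A/\fq$. By noetherian
induction, assume the claim for all primes properly containing $\fq$. Let
$W=(A/\fq)\lot_AY$. From \eqref{eq:flat} and \eqref{eq:adj}, for $U\in\CC$,
\begin{equation}\label{eq:localize}
\Hom_{\CT(A)}(U,Y(\fq))\cong\Hom_{\CT(A)}(U,W)_\fq ,
\end{equation}
and similarly with $C\otimes Y'$ in place of $Y$.

Let $\CJ'$ consist of the objects $P$ of $\CT(A)$ such that every map from an
object of $\CC$ to $P$ factors through an object of $\CJ$. It is closed under
shifts and summands. It is also closed under extensions. For let
$P_1\to P_2\to P_3$ be a triangle with $P_1,P_3\in\CJ'$, and let $g:U\to P_2$
with $U\in\CC$. The composite to $P_3$ factors through a map $U\to J$ with
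$J\in\CJ$. Let $U'\in\CC$ be the fiber of that map. The restriction of $g$ to
$U'$ lifts to $P_1$, so it factors through some $J'\in\CJ$. Then $g$ factors
through the homotopy pushout of $U\leftarrow U'\to J'$, which is an extension of
$J$ by $J'$.

Thus $\CJ'$ is thick. It contains $C\otimes Y'(\fq)$ by \eqref{eq:localize},
and hence $Y(\fq)$ by \eqref{eq:build}. So the canonical map $W\to Y(\fq)$
factors through some $J\in\CJ$. Applying \eqref{eq:localize} to $J$ and to $W$
and clearing denominators, we get $s\in A\setminus\fq$ such that multiplication
by $s$ on $W$ factors through $J$. The cone of this map is
$(A/(\fq,s))\lot_AY$, which is in $\CJ$ by induction. So in $\CC/\CJ$ the
endomorphism $s$ of $W$ is both zero and invertible. Therefore $W\in\CJ$.
\end{proof}

\begin{thm}\label{thm:affine}
Let $G$ be a finite group scheme and let $V$ be affine, for example any single
point of $V_G(k)$. Let $M,M'\in\CD_V$.
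\begin{enumerate}
\item We have $M\in\langle M'\rangle$ if and only if
$\CW_V(M)\subseteq\CW_V(M')$.
\item Every closed subset of $\Spec\hO$ is a local support.
\item We have $\CW_V(M\otimes M')=\CW_V(M)\cap\CW_V(M')$.
\end{enumerate}
Hence the thick tensor ideals of $\CD_V$ correspond bijectively to the
specialization closed subsets of $\Spec\hO$.
\end{thm}

\begin{proof}
Suppose that $\CW_V(M)\subseteq\CW_V(M')$. Choose a finite extension $k'$ of $k$
over which the hypothesis of Lemma~\ref{lem:build} holds. The inverse image of
$V$ in $X_{k'}$ is affine, with idempotent module $k'\otimes\CE$. Since
$\Endul_{k'G}(k'\otimes M)=k'\otimes\Endul(M)$, the local support of
$k'\otimes M$ is the inverse image of that of $M$, and likewise for $M'$. By
Lemmas~\ref{lem:lift} and~\ref{lem:build}, $k'\otimes M$ is in
$\thick(N\otimes M')$ for a finite dimensional $k'G$-module $N$. Restricting
scalars to $k$ gives $M\in\langle M'\rangle$. The converse was noted earlier,
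so (1) holds.

By \eqref{eq:cut}, the zero set of $a_1,\dots,a_m\in\hO$ is the local support of
$\CE\kos a_1\cdots\kos a_m$. This proves (2). In (3) we may, by (1), replace
$M'$ by a module of this form, and then \eqref{eq:cut} applies again.
\end{proof}

Now let $V$ be closed, and let $\hX$ be the formal completion of $X$ along $V$.
By Proposition~\ref{prop:endo}, the ring $\hO_f=\Endul(\CE_{V_f})$ is the ring
of sections of $\CO_{\hX}$ over $V_f$. For $M\in\CD_V$, set
\[
\CH(M)(V_f)=\Homul(\CE_{V_f}\otimes C,M_f).
\]
Localization gives a map
$\hO_{fg}\otimes_{\hO_f}\CH(M)(V_f)\to\CH(M)(V_{fg})$. When $M_f$ is a shift of
$\CE_{V_f}\otimes C$, this map is bijective by Proposition~\ref{prop:endo},
because the restriction maps are $(R_f)^0$-linear and hence continuous. It is
then bijective in general, by Proposition~\ref{prop:affine} and the flatness of
$\hO_{fg}$ over $\hO_f$. So $\CH(M)$ is a coherent sheaf on $\hX$.

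By a \emph{closed subvariety of $\hX$} we mean the family of zero sets in the
spaces $\Spec\hO_f$ of a coherent ideal of $\CO_{\hX}$. Inclusions and finite
unions are taken for each $f$. An inclusion means that one ideal contains a
power of the other, so it can be tested on a finite cover. Define the local
support $\CW_V(M)$ to be the family of the sets $\CW_{V_f}(M_f)$. It is the
closed subvariety given by the annihilator of $\CH(M)$.

\begin{thm}\label{thm:global}
Let $G$ be a finite group scheme and let $V$ be a closed subvariety of
$V_G(k)$. Let $M,M'\in\CD_V$.
\begin{enumerate}
\item We have $M\in\langle M'\rangle$ if and only if
$\CW_V(M)\subseteq\CW_V(M')$.
\item Every closed subvariety of $\hX$ is the local support of a module in
$\CD_V$.
\end{enumerate}
Hence the thick tensor ideals of $\CD_V$ correspond bijectively to the nonempty
collections of closed subvarieties of $\hX$ that are closed under finite unions
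and under passage to smaller closed subvarieties.
\end{thm}

\begin{proof}
The forward implication in (1) follows by localizing. For the converse we use a
device of Balmer. Let $\xi:F\to\CE_V$ be the fiber of the coevaluation
$\CE_V\to M'\otimes M'^\vee$. The objects $Y\in\CT_V$ such that
$\xi^{\otimes m}\otimes Y=0$ for some $m$ form a thick tensor ideal
\cite[Section 2]{Bal}. It contains $M'$, since the coevaluation becomes split
injective on tensoring with $M'$. So it contains every $C\otimes M'_f$. If
$\CW_V(M)\subseteq\CW_V(M')$, then it contains every $M_f$ by
Theorem~\ref{thm:affine}, and hence $M$ by \eqref{eq:mv}. Thus $M$ is a summand
of the tensor product of $M$ with the cone of some $\xi^{\otimes m}$. That cone
is in $\langle M'\rangle$, by the octahedral axiom.

For (2), let $\CI$ be a coherent ideal and let $\CG=\CO_{\hX}/\CI$. Embed $X$ in
$\bP^r$ by elements $\zeta_0,\dots,\zeta_r$ of degree $n$, as in
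Section~\ref{sec:endo}, and let $z_0,\dots,z_r$ be the coordinates. Let $\CK$ be
the tensor product, over all $i<j$, of the complexes of vector bundles with
$G$-action
\[
\CO_{\bP^r}(-1)\otimes\Omega^nk
\xrightarrow{\ z_j\zeta_i-z_i\zeta_j\ }\CO_{\bP^r}.
\]
For a nonempty set $\sigma\subseteq\{0,\dots,r\}$, let $U_\sigma=\Spec S_\sigma$
be the open set on which $z_i\neq0$ for all $i\in\sigma$. Let $A_\sigma$ be the
completion of $S_\sigma$ along $V$, and let $\CG_\sigma$ be the $A_\sigma$-module
of sections of $\CG$ over $V\cap U_\sigma$. Set
\[
Y_\sigma=\CK(U_\sigma)\otimes_{S_\sigma}\CG_\sigma .
\]
For $\sigma\subseteq\tau$, the ring $A_\tau$ is flat over $A_\sigma$, and
$Y_\tau=A_\tau\otimes_{A_\sigma}Y_\sigma$. Let $Y$ be the total complex of the
\v{C}ech complex formed by the $Y_\sigma$. It is a bounded complex of
$kG$-modules. We show that $M=\CE_V\otimes Y$ has the required properties. By
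Theorem~\ref{thm:main} and symmetry, it suffices to show that $M_f$ is
dualizable with local support $\Supp\CG_{\{0\}}$, where $f=\zeta_0$.

The kernel of the projection $Y\to Y_{\{0\}}$ has a finite filtration whose
quotients are shifts of the cones of the maps $Y_\sigma\to Y_\tau$, where
$0\notin\sigma\neq\emptyset$ and $\tau=\sigma\cup\{0\}$. Fix such a $\sigma$,
an index $j\in\sigma$ and a module $N\in\CM_V$. Let $H=\Homul^*(N,Y_\sigma)$.
The factors of $\CK$ that involve $j$ form the complex $\CL$ for the chart
$U_{\{j\}}$. By Lemma~\ref{lem:model}, $\zeta_j$ is invertible on $H$, and each
$z_i/z_j-\zeta_i/\zeta_j$ is nilpotent on $H$. A power of the ideal of $V$ in
$R$ annihilates $H$, and therefore so does a power of the ideal of $V$ in
$A_\sigma$. By \eqref{eq:flat},
\[
\Homul^*(N,Y_\tau)\cong A_\tau\otimes_{A_\sigma}H\cong
H[(z_0/z_j)^{-1}]\cong H_f .
\]
So the cone $W$ of $Y_\sigma\to Y_\tau$ has $\Homul^*(N,W_f)=0$ for all
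$N\in\CM_V$. That is, $\CE_{V_f}\otimes W=0$. We conclude that
$M_f\cong\Phi(Y_{\{0\}})$, in the notation for the affine set $V_f$, whose ring
$A$ is $A_{\{0\}}$.

Let $Y'=\CG_{\{0\}}\otimes_A\CL_A$. This is in $\CC$, because $\CG_{\{0\}}$ is
finitely generated and the terms of $\CL_A$ are free over $A$. For a prime $\fq$
with residue field $K$, we have
$Y'(\fq)\cong(K\lot_A\CG_{\{0\}})\otimes_K\CL_K$. By \eqref{eq:fiber} and
Lemma~\ref{lem:lift}, it follows that
\[
\Supp Y'=\Supp\CG_{\{0\}}\cap\Spec\hO_f=\Supp\CG_{\{0\}}.
\]
Finally, $Y_{\{0\}}$ is obtained from $Y'$ by taking successive cones on the
elements $x_j\zeta_i-x_i\zeta_j=x_i\theta_j-x_j\theta_i$, for $0<i<j$. At each
stage the element is nilpotent on $h^*$, by Lemma~\ref{lem:model}. So the cone
is in $\CC$ and has the same support. An application of Lemma~\ref{lem:lift}
completes the proof.
\end{proof}

We finish by showing that the localization in Theorem~\ref{thm:main}(4) is
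necessary, and that Proposition~\ref{prop:affine}(3) also fails for closed sets.
Cones on power series were used at a point in \cite{C,CI}.

\begin{exm}
Let $p=2$ and let $G$ be elementary abelian of order $8$, so that $C=k$ and
$R=k[a,b,c]$. Let $V$ be the line $c=0$. With $x=b/a$ and $y=c/a$,
\[
\hO_a=k[x][[y]],\qquad\hO_b=k[x^{-1}][[y/x]],\qquad\hO_{ab}=k[x^{\pm1}][[y]].
\]
Comparing coefficients of powers of $y$ shows that
\begin{equation}\label{eq:forms}
a^d\hO_a\cap b^d\hO_b=R^d .
\end{equation}
Choose $\varphi\in yk[[y]]$ transcendental over $k(y)$, and let $M$ be the cone
of $x-\varphi$ on $\CE_{V_a}$. Then $M_a=M$ and $M_c=0$. Also $M_b=0$, because
$x-\varphi$ is a unit in $\hO_{ab}$. So $M$ satisfies the conditions of
Theorem~\ref{thm:main}. However,
\[
\Homul(\CE_V,M)\cong\hO_a/(x-\varphi)\cong k[[y]],
\]
and $\Endul(\CE_V)$ acts on this through $\hO_a\cap\hO_b=k$. So it is not
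finitely generated.

Moreover, $M$ is not in $\thick(\CE_V)$. To see this, let $F=k(x,y)$, and let
$B_g=F\otimes_{(R_g)^0}\hO_g$ for $g=a,b,ab$. Consider the category of triples
consisting of a $B_a$-module, a $B_b$-module and an isomorphism between their
extensions to $B_{ab}$. It is abelian, by flatness. The functor $\CH$ induces a
homological functor from $\CD_V$ to this category, which takes every shift of
$\CE_V$ to an object isomorphic to $\mathbf 1=(B_a,B_b,\mathrm{id})$. Clearing
denominators and using \eqref{eq:forms}, we find that the endomorphism ring of
$\mathbf 1$ is $B_a\cap B_b=F$. As this is a field, the objects having a finite
filtration by copies of $\mathbf 1$ are closed under kernels, cokernels and
extensions \cite[Section 1]{Rin}, and hence under summands. So every module in
$\thick(\CE_V)$ yields a free $B_a$-module. The module $M$ yields
$F\otimes_{k[x,y]}k[[y]]$, with $x$ acting as $\varphi$. This is nonzero, since
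$\varphi$ is transcendental, and it is annihilated by $x-\varphi$. So it is not
free.
\end{exm}

\end{document}
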